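# How disorder recurs inside order: a proof of noise-induced repumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear self-consistent Fokker–Planck equation of the spatially extended Brusselator with multiplicative noise. Kurushina and Shapovalova found numerically that its density alternates almost periodically between one peak and two peaks, at a frequency that grows with the noise. We prove this "repumping" for the same equation in an explicit asymptotic range of parameters. We construct an exactly periodic solution, and a set of initial laws from which every solution alternates forever. Noise drives the stable deterministic steady state into this set. The period is given by a closed formula, and the noise intensity alone can raise the frequency by an arbitrarily large factor. Repumping occurs on both sides of the Turing threshold.

## I. Introduction

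The mean-field approximation (MFA) reduces a spatially extended stochastic system to one equation for the probability density at a single point. This equation is nonlinear, so its solutions need not settle even when all parameters are constant.

In Ref. [1] an MFA for multicomponent reaction–diffusion systems is introduced, in which each component relaxes to its *conditional* average given the others. The result is a nonlinear self-consistent Fokker–Planck equation (NSCFPE). For the Brusselator, its numerical solutions show repeated repumping of probability from one maximum to another. In Ref. [2] this regime is studied in detail and interpreted as intermittency of ordered and disordered phases, and its frequency is found to increase with the noise. The evidence consists of finite-difference solutions on finite time intervals. It leaves open whether the alternation persists, and it gives no law for the period.

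Rigorous results on periodicity concern coupling through unconditional averages. In Ref. [3] periodic laws are constructed for a mean-field Brusselator whose deterministic kinetics already oscillates. In Ref. [4] an example of periodicity created by noise is given. In Refs. [5, 6] noise-induced oscillations are proved for excitable systems, with laws that stay close to one moving Gaussian. In Ref. [7] periodic laws of a spiking network are obtained by bifurcation from a stationary law. Collective firing is studied numerically and through a reduced model in Ref. [8].

For a single slow–fast unit, weak noise can produce a nearly deterministic cycle [9, 10]. We use this mechanism, called self-induced stochastic resonance. By itself it cannot make a law periodic, because independent units lose phase coherence. Other effects of multiplicative noise on the Brusselator are treated in Refs. [11, 12]. In Refs. [13, 14] well-posedness is established for classes of equations with conditional averages in the drift. We know of no earlier proof of periodicity or repumping for the NSCFPE.

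Our purpose is to prove the scenario of Ref. [2] for all times and to compute its period. We keep the equation unchanged and work with a small feed concentration $A$. The particular values $A=3$, $B=6,7$ simulated in Ref. [2] are not covered.

Section II introduces the equation and a moment bound, and Sec. III states the theorem. In Sec. IV we reduce the motion of one point to a slow rise followed by a reset. In Sec. V we follow the density through one cycle. In Sec. VI we construct the periodic solution. Section VII concludes.

## II. MFA for the spatially extended stochastic Brusselator

With the noise used in the computations of Ref. [2], its Eq. (9) reads

$$
\begin{aligned}
\partial_t w={}&\partial_{x_1}\Big(\big\{-A-x_1^2x_2+(B+1+\theta)x_1-D_1[E(x_1|x_2)-x_1]\big\}w+\theta x_1^2\partial_{x_1}w\Big)\\
&+\partial_{x_2}\Big(\big\{x_1^2x_2-Bx_1-D_2[E(x_2|x_1)-x_2]\big\}w+\theta x_1^2\partial_{x_2}w\Big).
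\end{aligned}\tag{1}
$$

Here $\theta$ is the noise intensity, and the conditional averages are taken under $w$.

Put $b=B+1$, $\varepsilon=A^2$, $x=x_1/A\ge0$ and $z=Ax_2$. Then (1) is the forward equation of the Itô system

$$
\begin{aligned}
dx&=[1-(b-\theta)x+zx^2+F_1]\,dt+\sqrt{2\theta}\,x\,dW_1, &F_1&=D_1(\bar x-x),\\
dz&=[\varepsilon(Bx-zx^2)+F_2]\,dt+\sqrt{2\theta}\,\varepsilon x\,dW_2, &F_2&=D_2(\bar z-z),
\end{aligned}\tag{2}
$$

where $\bar x=E(x|z)$, $\bar z=E(z|x)$, and $W_1,W_2$ are independent Wiener processes. For $v=\ln x$ and $s=z+\varepsilon x$ we obtain

$$
dv=[1/x-b+zx+F_1/x]\,dt+\sqrt{2\theta}\,dW_1,\tag{3}
$$

$$
ds=[\varepsilon-\varepsilon(1-\theta)x+F_2+\varepsilon F_1]\,dt+\sqrt{2\theta}\,\varepsilon x\,(dW_1+dW_2).\tag{4}
$$

Define

$$
z_*=\frac{b^2}{e^2}A^{2\theta/b},\qquad y=\frac z{z_*},\qquad
T_0=\frac{bz_*}{B\varepsilon},\qquad
\kappa=\frac{z_*}{\sqrt{\theta b^3}},\qquad K=D_2T_0 .
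$$

We shall see that $z_*$ is the level at which noise triggers a spike and that $T_0$ is the period. The number $\kappa$ measures how accurately $x$ reveals $y$, and $K$ is the coupling per period. We assume

$$
\kappa_0\le\kappa\le\kappa_1,\qquad \kappa^3\le K\le e^{\kappa^2/300},\qquad 0\le D_1\le A^4.\tag{5}
$$

Here $\kappa_0$ is a large absolute constant and $\kappa_1$ is arbitrary. The parameter $B$ lies in a fixed compact subset of $(0,\infty)$.

All asymptotic statements refer to $\theta\to0$ and are uniform in these parameters. The letters $C,c$ denote positive constants independent of $\theta$. From (5),

$$
z_*\asymp\sqrt\theta,\qquad \ln\frac1\varepsilon\sim\frac b{2\theta}\ln\frac1\theta,\qquad D_2=O(\varepsilon\theta^{-1/2}).
$$

In particular $e^{C/\theta}=\varepsilon^{-o(1)}$, $T_0=\varepsilon^{-1+o(1)}$ and $\varepsilon T_0\to0$.

Let $\lambda=\varepsilon^{-1/3}$ and

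$$
\psi(z)=\begin{cases}\cosh z,&z\ge0,\\ 1+\lambda^{-2}(\cosh\lambda z-1),&z<0,\end{cases}
\qquad
\Psi=\big(1+\tfrac12\varepsilon e^{-x}\big)\psi(z)+(s+Z)^2 .
$$

The function $\Psi$ is $C^2$, convex in each variable separately, and at least $\cosh z$. By a *solution* we mean a weak solution of (2) with $E\Psi$ bounded on finite time intervals. Its law at time $t$ is denoted by $w_t$.

**Lemma 1.** *There is a constant $Z$ such that, for any sufficiently large constant $C_*$, the bound $E\Psi\le C_*$ is preserved by every solution. Under this bound, $P(\sup_{t\le3T_0}\Psi\ge L)\le C/L$.*

*Proof.* Let $\mathcal L$ be the generator of (2) without $F_1,F_2$. Then $\varepsilon^{-1}\mathcal L\Psi\le I_1+I_2$, where

$$
\begin{aligned}
I_1&=(1+\tfrac12\varepsilon e^{-x})[(Bx-zx^2)\psi'+\theta\varepsilon x^2\psi'']
+\tfrac12e^{-x}\psi\,[-1+bx-zx^2+\theta x^2],\\
I_2&=2(z+Z)[1-(1-\theta)x]+1-\varepsilon x^2 .
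\end{aligned}
$$

If $z\ge z_1$, a large constant, then

$$
I_1\le\psi\,(Cx-zx^2/2-e^{-x}/2)\le-\psi(1+x)/4 .
$$

If $z<0$ and $\psi\ge2$, then $\lambda|z|\ge1$, $|\psi'|\ge\lambda\psi/2$ and $\theta\varepsilon\psi''\le|z\psi'|/2$. The first term of $I_1$ is therefore at most $-\lambda\psi(Bx+|z|x^2/2)/2$. Since $\lambda\to\infty$, again $I_1\le-\psi(1+x)/4$.

In the remaining region $-1\le z\le z_1$ and $\psi$ is bounded. There $I_1\le C_1(1+x+\theta\varepsilon x^2)$, because for $z\le-1/\lambda$ the term with $\psi''$ is absorbed as above. The choice $Z=C_1+2$ makes $I_2$ absorb $C_1x$.

In the first two regions $I_2\le C+\psi(1+x)/8-\varepsilon x^2$. Thus everywhere

$$
\mathcal L\Psi\le\varepsilon(C-\psi/8-\varepsilon x^2/2)\le\varepsilon(C-c\Psi).\tag{6}
$$

Separate convexity gives

$$
F\cdot\nabla\Psi\le D_1[\Psi(\bar x,z)-\Psi]+D_2[\Psi(x,\bar z)-\Psi].
$$

By Jensen's inequality, $E\Psi(\bar x,z)$ and $E\Psi(x,\bar z)$ are at most $E\Psi$. Itô's formula, localization and Gronwall's inequality give the first claim. The positive part of the drift of $\Psi$ has expected integral at most $C(\varepsilon+D_1+D_2)T_0\le C$. The maximal inequality for nonnegative supermartingales gives the second claim. ∎

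We take $C_*$ larger than the values of $\Psi$ on $[0,1]\times[0,B]$. All solutions below satisfy $E\Psi\le C_*$.

## III. Repumping solutions of the two-dimensional NSCFPE

Put $\alpha=e^{-\kappa^2/10}$ and $\eta=e^{-15\kappa^2}$. We describe a peak at height $m$ by the small box

$$
\mathcal B(m)=\{|bx-1|\le\alpha,\ |y-m|\le\alpha\}.
$$

Define a set of initial laws by

$$
\mathcal T=\{w:\ E\Psi\le C_*,\ Q(w)\le\eta\},\qquad
Q(w)=E\big[(y-0.45)^2+\min\{1,(bx-1)^2\}\big].
$$

**Theorem.** *Assume (5) and let $\theta>0$ be sufficiently small. Every initial law with $E\Psi\le C_*$ has a global solution. Any solution starting in $\mathcal T$ has the following properties, where $\tau=0.45+t/T_0$.*

1. *One peak. If $0.46\le\tau\le1.5$ and $|\tau-1|\ge\alpha$, then $\mathcal B(\tau\bmod1)$ has probability at least $1-\alpha$.*
2. *Two peaks. At some moment with $|\tau-1|<\alpha$, each of $\mathcal B(0)$ and $\mathcal B(1)$ has probability at least $\frac12-\alpha$.*
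3. *Return. The law is again in $\mathcal T$ at a time $T$ with*

$$
\Big|\frac T{T_0}-1\Big|\le\alpha,\qquad
T_0=\frac{(B+1)^3}{e^2B}\,A^{\frac{2\theta}{B+1}-2}.\tag{7}
$$

*Hence the cycle repeats forever. At least one of these solutions is exactly periodic, with a period satisfying (7). Every solution started at the deterministic steady state $(x_1,x_2)=(A,B/A)$ enters $\mathcal T$.*

At the moment in item 2, the gap between the boxes carries probability at most $2\alpha$, so the density of $x_2$ is not unimodal. Item 1 is a statement about mass and does not exclude small ripples in the density. We record three consequences.

**The frequency grows with the noise.** Since $A<1$, the period $T_0$ decreases strictly with $\theta$. The effect can be arbitrarily large at fixed $A,B,D_1,D_2$.

Given $\Lambda>1$, put $\kappa_+=2\Lambda\kappa_-$ and take $\kappa_-\ge\kappa_0$ so large that $2\Lambda\kappa_+^3\le e^{\kappa_-^2/300}$. The function $\kappa(\theta)=e^{-2}\sqrt{b/\theta}\,A^{2\theta/b}$ decreases from $\kappa_+$ to $\kappa_-$ on some interval $[\theta_-,\theta_+]$. As $A\to0$, we have $\theta_\pm\to0$ and $\theta_+/\theta_-\to1$. Since $T_0\propto\kappa\sqrt\theta$, the period falls across this interval by a factor between $\Lambda$ and $2\Lambda$. If $D_2=\kappa_+^3/T_0(\theta_+)$ and $D_1\le A^4$, then (5) holds on the whole interval.

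**The oscillation is induced by noise.** Let $B<1+A^2$ and $\theta=0$. The steady state of the kinetics is then linearly stable. Choose a positive definite quadratic form $q$, centered there, with $\mathcal Lq\le-cq$ on an ellipse $q\le2r$.

Consider a solution with locally bounded support that starts in $q\le r$. The coupling cannot increase the mean of a convex function, so $\frac d{dt}E(q-r)_+^2\le CE(q-r)_+^2$. The support therefore stays in $q\le r$, and $Eq$ decays exponentially. This holds for all $D_1,D_2\ge0$.

**Turing instability is not needed.** The threshold used in Ref. [2] is $B_c=(1+A\sqrt{D_1/D_2})^2$, and (5) gives $B_c=1+o(A^2)$. The theorem applies to $B=1+A^2/2$, which lies in the Turing window $B_c<B<1+A^2$. It applies equally to $B=1/2$, which lies below it. Thus repumping in (1) does not by itself indicate the destruction of a Turing pattern.

## IV. Dynamics of a single point

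We write "w.h.p." when the probability of failure is $O(\theta^N)$ for every $N$. Polynomially many such events, counted in powers of $1/\theta$, hold simultaneously w.h.p. We use the notation

$$
\zeta=\varepsilon^{0.3},\quad X=\varepsilon^{-0.4},\quad x_c=\frac{1+\theta^{1/3}}b,\quad x^*=\frac{8b}{z_*},\quad \delta=\theta^{1/4},\quad \ell=\theta^{-0.01}.
$$

### A. Bounds over a whole period

On $[0,3T_0]$ the following bounds hold w.h.p.:

$$
-\zeta\le z\le2/\theta,\qquad s\le e^{1/\theta},\tag{8}
$$

$$
\int_I|F_2|\,dt\le\varepsilon\theta^{-3}\ \text{ for all unit intervals } I,\qquad \int_0^{3T_0}|F_1|\,dt\le\varepsilon^{1/2},\tag{9}
$$

$$
\sqrt{2\theta}\,|W_1(t)-W_1(t')|\le\tfrac12+\theta^{-3}|t-t'|.\tag{10}
$$

Bound (8) is Lemma 1 with $L=e^{1/\theta}$.

Since $E\cosh\bar z\le C$, we have $\int_0^{3T_0}\cosh\bar z\,dt\le\varepsilon^{-2}$ w.h.p. Jensen's inequality gives $\int_I|\bar z|\,dt\le\theta^{-2}$, which proves the first part of (9). The forces have mean zero, so (4) gives $\int_0^{3T_0}Ex\,dt\le C/\varepsilon$. Hence $E\int|F_1|\,dt\le C\varepsilon$, which proves the second part.

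For (10), divide time into intervals of length $\theta^3/8$. On each of them the noise oscillates by more than $1/8$ with probability at most $Ce^{-c/\theta^4}$, and a union bound applies.

While $x\le1$, comparison with a linear equation gives

$$
x_t\ge x_{t_0}G(t_0,t)+\int_{t_0}^tG(t',t)\,dt',\qquad G(t',t)=e^{-(b+1)(t-t')+\sqrt{2\theta}[W_1(t)-W_1(t')]}.\tag{11}
$$

By (10), $x\ge\theta^4$ for $t\ge1$, and also after any earlier moment at which $x\ge1/(2b)$. From then on $\Gamma=\int F_1x^{-1}dt$ has total variation at most $\gamma=\varepsilon^{0.4}$. In the martingale arguments below we stop at the first violation of these bounds.

### B. Spikes

**Lemma 2.** *(a) Suppose that $x\ge2X$ or $zx\ge4b$ at a stopping time. Then w.h.p., within time $\varepsilon^{-0.7}$, the point reaches $x=x_c$ with $|z|\le\varepsilon^{0.28}$. We call this excursion a spike.*

*(b) W.h.p., before time $\varepsilon^{-0.01}$, either a spike begins or $x\le x_c$ at some $t\ge1$. Until then $y$ changes by $o(1)$.*

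*Proof.* While $x\le2X$, Eqs. (2) and (9) show that, over a time $\varepsilon^{-0.01}$, the value of $z$ changes w.h.p. by at most $\varepsilon^{0.1}|z|+\varepsilon^{0.5}$. Thus $z$ may be treated as constant in the product $zx$, with relative and absolute errors $o(1)$.

(a) Suppose $zx\ge4b$ and $x<2X$. While $x$ exceeds $3/4$ of its starting value, the drift of $v-\Gamma$ is at least $b$. A drop by that factor has probability at most $e^{-c/\theta}$. Hence w.h.p. $x$ reaches $2X$ within time $\theta^{-3}$.

For the descent we use (4). From any stopping time $\sigma$, the process

$$
s_t+2\zeta+\varepsilon(1-\theta)\int_\sigma^tx\,dt'-\int_\sigma^t(\varepsilon+F_2+\varepsilon F_1)\,dt'
$$

is a local martingale. For $t-\sigma\le\varepsilon^{-0.65}$ the last integral is at most $\zeta$ in modulus, so the process is nonnegative. The maximal inequality gives, w.h.p. on that interval,

$$
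(s_t+\zeta)+\frac\varepsilon2\int_\sigma^tx\,dt'\le\varepsilon^{-0.01}(s_\sigma+2\zeta).\tag{12}
$$

Apply (12) at the moment when $x\ge2X$. By (8), $x$ falls to $X$ within time $\varepsilon^{-0.62}$. During its last passage from $2X$ to $X$, the variable $v$ decreases by $\ln2>1/2$. By (3) and (10), $zx\le\theta^{-4}$ at some moment of this passage.

Now take as $\sigma$ the first time of the descent with $X\le x\le2X$ and $zx\le\theta^{-4}$. Then $s_\sigma\le\zeta$. A second application of (12) shows that $z\le3\varepsilon^{0.29}$ for the next $\varepsilon^{-0.65}$ units of time, and that $x$ falls to $\varepsilon^{-1/4}$ within time $C\varepsilon^{-0.46}$.

For $x_c\le x\le2\varepsilon^{-1/4}$ the drift of $v-\Gamma$ is now at most $-\theta^{1/3}/2$. Doubling $x$ against this drift has probability at most $\exp(-c\theta^{-2/3})$. So w.h.p. $x$ reaches $x_c$ in a further time $\theta^{-3}$.

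(b) Suppose $x_c<x<2X$ and $zx<4b$. Between $x_c$ and twice the present level, the drift of $v-\Gamma$ is at most $9b$. Consider the following three events in succession, stopping as soon as the conclusion of (b) holds.

- For unit time the noise stays within $1/4$ of the line $-Ct$. This divides $x$ by at least $100$. By the Cameron–Martin formula it has probability at least $e^{-C'/\theta}$.
- The drift is now at most $-b/4$ while $x\ge2/b$. With probability at least $1/2$, $x$ falls to $2/b$ within time $\theta^{-3}$.
- A second push of the first kind brings $x$ to $x_c$.

Each attempt succeeds with conditional probability at least $e^{-C/\theta}$. There is time for $\varepsilon^{-0.01+o(1)}$ attempts. ∎

### C. Quiet phases

A *quiet phase* begins at a stopping time with $\theta^4\le x\le x_c$ and ends when $x=x^*$. We divide it, from its beginning, into blocks of length $\theta^4T_0$.

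In the slow time $\tau=t/T_0$,

$$
dy=\Big(bx-\frac bBzx^2+f\Big)d\tau+d\mathcal M,\qquad f=K[E(y|x)-y].\tag{13}
$$

During quiet phases the martingale $\mathcal M$ has total quadratic variation at most $\varepsilon^{1-o(1)}$. By (8) and (9), w.h.p. $y$ changes by $O(\theta)$ in each block.

**Lemma 3.** *Each of the following holds w.h.p. in a quiet phase. In (b) and (c) the phase is assumed to begin with $y\le1+\delta$.*

*(a) If a block begins with $y\ge1+\delta$, the phase ends in that block.*

*(b) Let $t$ be any time prescribed at the beginning of the phase. The phase does not end in $[t-\varepsilon^{-0.8},t]$. If it contains $[t-2\ell,t]$, then $|bx-1|\le\theta^{1/3}$ on $[t-\ell,t]$.*

*(c) The phase does not end in a block that begins with $y\le1-\delta$.*

*Proof.* For $q\in[1/2,2]$ let $u$ solve

$$
du=-U'(u)\,dt+\sqrt{2\theta}\,dW_1,\qquad U(u)=e^{-u}+bu-qz_*e^u,
$$

with reflection at $u^*=\ln(2x^*)$. The noise in (3) is additive, so comparison holds path by path. If $ye^{2\gamma}\le q$, the inequality $v-\Gamma-\gamma\le u$ persists. If $ye^{-2\gamma}\ge q$, the inequality $v-\Gamma+\gamma\ge u$ persists.

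The potential has a minimum near $e^u=1/b$ and a maximum near $e^u=b/(qz_*)\le x^*/4$. The barrier height is $H=b\ln[b^2/(e^2qz_*)]+O(z_*)$. By the definition of $z_*$,

$$
e^{-H/\theta}=\varepsilon\,q^{b/\theta}\,e^{O(\theta^{-1/2})}.\tag{14}
$$

From $u_0\ge4\ln\theta$, the mean time to reach $u^*$ is

$$
\frac1\theta\int_{u_0}^{u^*}\!\!\int_{-\infty}^{u}e^{[U(u)-U(u')]/\theta}\,du'\,du\le\theta^{-C}e^{H/\theta}.
$$

For $q=1+\delta/2$ this is at most $T_0\exp(-c\theta^{-3/4})$. Markov's inequality proves (a). In particular, $y\le1+2\delta$ throughout the phases considered in (b) and (c).

Let $\pi\propto e^{-U/\theta}$ be the stationary law of $u$. It satisfies $\pi(e^u\ge x_c)\ge\exp(-C\theta^{-1/3})$. Paths are monotone in their starting point. Therefore an increasing event, for a start with $e^u\le x_c$, has probability at most $\exp(C\theta^{-1/3})$ times its stationary probability. As a first consequence, $P(e^{u_t}\ge2)\le e^{-c/\theta}$ at each time.

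Next, after hitting the maximum of $U$, a path stays within distance $\theta$ of it for time $\theta^3$ with probability at least $1/2$. This neighborhood has $\pi$-measure at most $\theta^{-C}e^{-H/\theta}$. The region beyond the maximum has $\pi$-measure at most $\varepsilon^{1-o(1)}$, because $U$ drops there by only $O(1)$. Comparing expected occupation times, we obtain for any given time interval of length $L\ge1$

$$
P(u\text{ is beyond the maximum at some time in it})\le L\varepsilon q^{b/\theta}e^{C/\sqrt\theta}+\varepsilon^{1/2}.\tag{15}
$$

Taking $q=2$ and $L=\varepsilon^{-0.8}$ proves the first part of (b).

For the second part, the bound on $P(e^{u_t}\ge2)$ gives $\theta^4\le x\le3$ at time $t-2\ell$, w.h.p. During the next $2\ell$ units of time the noise increments are w.h.p. at most $\theta^{0.4}$. Subtract the noise and $\Gamma$ from $\ln(bx)$. While $x\le4$, the remainder $a$ obeys

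$$
\dot a=b\big(e^{-a+O(\theta^{0.4})}-1\big)+O(\sqrt\theta).\tag{16}
$$

Hence $x$ stays below $4$, and $a=O(\theta^{0.4})$ after a time $O(\ln\theta^{-1})\ll\ell$. This proves (b).

By (b), w.h.p. every block begins with $x\le x_c$. Restart the comparison there, and use (15) with $q=1-\delta/2$ and $L=\theta^4T_0\le1/\varepsilon$. The resulting bound is $\exp(-c\theta^{-3/4})$, which proves (c). ∎

### D. The reduced description

Put $\tau_0=3\theta^4$.

**Proposition 4.** *The following hold uniformly in the solution and in slow times from $[\tau_0,2]$.*

*(a) At each fixed time, w.h.p. $|bx-1|\le\theta^{1/3}$ and $-\delta\le y\le1+2\delta$.*

*(b) W.h.p., if initially $|bx-1|\le1/2$ and $y\le0.9$, then $y(\tau_0)=y(0)+o(1)$. If initially $y\ge2$, then $y(\tau_0)=o(1)$.*

*(c) There is a positive measure $\nu$ of bounded mass such that, for every smooth $\varphi(\tau,y)$ with bounded second derivatives,*

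$$
E\varphi\Big|_{\tau_1}^{\tau_2}=\int_{\tau_1}^{\tau_2}E[\varphi_\tau+\varphi_y(1+f)]\,d\tau+\int_{\tau_1}^{\tau_2}[\varphi(\tau,0)-\varphi(\tau,1)]\,\nu(d\tau)+o(1).\tag{17}
$$

*(d) Let $\xi=\sqrt{b/\theta}\,\ln(bx)$. At each fixed time there is a variable $\hat y\in[0,1]$ with $E(y-\hat y)^2=o(1)$ such that the law of $(\hat y,\xi)$ is within $o(1)$ in total variation of the law of $(\hat y,\kappa\hat y+\mathcal N)$. Here $\mathcal N$ is an independent standard normal variable.*

*Proof.* By Lemma 2, a first quiet phase begins within time $2\varepsilon^{-0.7}$. If it begins with $y>1+\delta$, it ends in its first block.

Every other quiet phase ends with $y=1+O(\delta)$, by Lemma 3. In both cases $zx^*\ge4b$, so a spike follows and resets $y$ to $O(\varepsilon^{0.2})$. Each later phase lasts more than one block, so $O(\theta^{-4})$ phases cover the interval. All these statements therefore hold together w.h.p.

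By Lemma 3(b), a fixed time $\tau\ge\tau_0$ lies w.h.p. at least $2\ell$ units of $t$ after the start of a quiet phase that is still running. This gives (a).

For the first claim of (b), relaxation according to (16) starts a quiet phase without a spike, and Lemma 3(c) applies. For the second, either the initial excursion or Lemma 3(a) produces a spike within slow time $2\theta^4$.

All moments of $y$ and $f$ are bounded by powers of $1/\theta$, since $E\cosh z\le C$. Thus the exceptional events contribute $o(1)$ to the expectations below.

For (c), apply Itô's formula to (13) during the quiet phases. There $bx-(b/B)zx^2-1$ is $O(\theta^{-2})$, and by (a) it is w.h.p. $O(\theta^{1/3})$ at each time. Its expected absolute integral is $o(1)$. The martingale terms are negligible, and the spikes occupy slow time at most $\varepsilon^{0.2}$. Each spike changes $\varphi$ by $\varphi(\tau,0)-\varphi(\tau,1)+O(\delta)$. Let $\nu$ be the expected counting measure of spikes on the good event. The choice $\varphi=y$, with $Ef=0$, bounds its mass, and (17) follows.

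For (d), put $t'=t-\ell$. On $[t',t]$, Eq. (3) becomes

$$
d\xi=-b(\xi-\kappa y_{t'})\,dt+r\,dt+\sqrt{2b}\,dW_1 .
$$

By Lemma 3(b) and Taylor's formula, w.h.p.

$$
|r|\le C\big(\theta^{1/6}+|y-y_{t'}|+\theta^{-1/2}|F_1|\big).
$$

Here $|y-y_{t'}|\le\varepsilon^{0.3}$ w.h.p., and $EF_1^2\le C\varepsilon^2$. So $\int_{t'}^t r^2\,dt\le\theta^{1/4}$ w.h.p. Girsanov's theorem, stopped at this level, removes $r$ at a cost $o(1)$ in total variation and leaves the past unchanged. What remains is an Ornstein–Uhlenbeck process with stationary variance $1$, whose memory of its initial value is $O(\theta^{-1/6}e^{-b\ell})$. Take $\hat y$ to be $y_{t'}$ clipped to $[0,1]$. ∎

## V. Origination and decay of disorder

We now prove items 1–3 of the theorem. The mechanism comes from Proposition 4(d): the coupling pulls $y$ toward its best estimate from a noisy observation. Peaks at $0$ and $1$ are easily distinguished and hardly interact, so the coupling does not obstruct repumping. Half a period later all remaining mass is closer to the main peak. If that mass is small enough, it is mistaken for the main peak and absorbed.

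Let $w_0\in\mathcal T$, and shift the slow clock so that it starts at $\tau=0.45$. Write

$$
M=Ey,\qquad S=\operatorname{Var}y,\qquad V=E\operatorname{Var}(y|x).
$$

We have $Ef=0$ and $E(yf)=-KV$. By Jensen's inequality, $E(\varphi_yf)\le0$ for $\varphi$ convex in $y$. The piecewise smooth test functions used below are admitted in (17) by smoothing. Put

$$
\iota=e^{-0.4\kappa^2},\qquad h=e^{-\kappa^2},\qquad h_0=h^3,
$$

so that $\eta=h_0^5$. These numbers stay bounded away from zero as $\theta\to0$.

### A. One peak rises

Initially the set where $|bx-1|>1/2$ or $y>0.9$ has probability at most $5\eta$. Proposition 4(a, b) gives $E(y-\tau)^2\le10\eta$ at $\tau=0.45+\tau_0$.

Use (17) with $\varphi=(y-\tau)_+^2$. Each spike before $1-h_0$ lowers $\varphi$ by at least $h_0^2$. So the mass of $\nu$ up to this time is at most $10\eta/h_0^2+o(1)$.

Next use $\varphi=(y-\tau)^2$, which a spike raises by at most $1$. We obtain

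$$
E(y-\tau)^2\le10\eta+10\eta/h_0^2+o(1)\le h_0^2,\qquad 0.45+\tau_0\le\tau\le1-h_0.\tag{18}
$$

### B. Repumping

For $1-h_0\le\tau\le1+h$ define

$$
J=E\operatorname{dist}(y-\tau,\mathbb Z),\qquad p=P(y\ge1/2).
$$

The test function defining $J$ is periodic in $y$, so spikes do not contribute to (17). Hence

$$
J(\tau_2)\le J(\tau_1)+\int_{\tau_1}^{\tau_2}E|f|\,d\tau+o(1).\tag{19}
$$

For any function $g$, conditional Jensen gives $E|f|\le2K\,E|y-g(\xi)|$. Take $g=\mathbf 1_{\{\xi>0.9\kappa\}}$.

In the Gaussian model of Proposition 4(d), a value within $\kappa^{-2}$ of $0$ is misclassified with probability at most $3e^{-0.405\kappa^2}$. A value within $\kappa^{-2}$ of $1$ is misclassified with probability at most $2e^{-\kappa^2/200}$. The other values have total probability at most $\kappa^2(J+h)+o(1)$. Using $K\le e^{\kappa^2/300}$ and $\kappa\ge\kappa_0$, we find

$$
E|f|\le2K\big[2\kappa^2(J+h)+2pe^{-\kappa^2/200}+3e^{-0.405\kappa^2}\big]+o(1)
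\le\frac p4+\frac J{4h}+\frac\iota2+o(1).\tag{20}
$$

By (18), $J(1-h_0)\le h_0$. Equations (19) and (20) with $p\le1$ then give $J\le3h_0$ up to $\tau=1+h_0$.

For $\tau=1+a$ with $h_0\le a\le h$, a point with $1/2\le y\le1$ has $\operatorname{dist}(y-\tau,\mathbb Z)\ge a$. Thus $p\le J/a+o(1)$, and $E|f|\le J/(2a)+\iota$. Gronwall's inequality yields

$$
J(1+a)\le3\sqrt{h_0a}+2\iota a+o(1).
$$

At $\tau=1+h$ we conclude that

$$
p\le3\iota,\qquad E(y-h)^2\le4\iota.\tag{21}
$$

Throughout this window $E\operatorname{dist}(y,\mathbb Z)\le2h$. The continuous function $M$ passes from nearly $1$ to nearly $0$. When $M=1/2$, we have $p=1/2+O(h)$, and all but $O(h/\alpha)$ of the mass lies in $\mathcal B(0)\cup\mathcal B(1)$. This proves item 2.

### C. The remaining mass is absorbed

For $1+h\le\tau\le1.5$, a spike does not increase $(y-\tau+1)^2$. By (17) and (21),

$$
E(y-\tau+1)^2\le5\iota.\tag{22}
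$$

Chebyshev's inequality with (18), (22) and Proposition 4(a) proves item 1.

To close the cycle we must reduce the variance from $5\iota$ to below $\eta$. We need the following estimate. Let $a$ be a centered variable with $|a|\le r$ and variance $S$, and let $n=\kappa a+\mathcal N$. Relative to the standard normal law, $n$ has density

$$
E_a\,e^{\kappa an-\kappa^2a^2/2}\ge e^{-\kappa^2S/2},
$$

by Jensen's inequality. Insert this bound in the denominator of Bayes' formula and integrate over $n$. With $a'$ an independent copy of $a$, this gives

$$
\operatorname{Var}E(a|n)\le e^{\kappa^2S/2}E\big[aa'(e^{\kappa^2aa'}-1)\big]\le\kappa^2e^{\kappa^2S/2+\kappa^2r^2}S^2.\tag{23}
$$

For $1.39\le\tau\le1.49$, Eq. (22) places $E\hat y$ in $[0.38,0.5]$. We may therefore apply (23) to $a=\hat y-E\hat y$ with $r=0.62$. Since $r^2<0.385$ and $S\le5e^{-0.4\kappa^2}$, the right side is at most $S/2$.

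For a bounded variable, the minimal mean square error of estimation is continuous in total variation. Proposition 4(d) therefore gives

$$
V\ge S/2-o(1).
$$

For $\tau_1<\tau_2$ in this interval, use (17) with $\varphi=[y-M(\tau_1)-\tau+\tau_1]^2$. Its center stays below $1/2$, so spikes do not increase it. We obtain

$$
S(\tau_2)+K\int_{\tau_1}^{\tau_2}S\,d\tau\le S(\tau_1)+o(1).
$$

Up to $o(1)$, the variance is thus nonincreasing and is halved in each interval of length $1/K$. Since $K\ge\kappa^3$,

$$
S\le2^{-\lfloor K/20\rfloor}+o(1)\le\eta/2,\qquad1.44\le\tau\le1.46 .
$$

Together with (22) and Proposition 4(a), this shows that

$$
M(1.44)<0.45<M(1.46),\qquad w\in\mathcal T\ \text{ whenever }M(\tau)=0.45,\ \tau\in[1.44,1.46].\tag{24}
$$

Any such time satisfies $|\tau-1.45|\le\sqrt{5\iota}\le\alpha$. This proves item 3.

Finally, consider a start at the deterministic steady state, where $y=B/z_*\ge2$. By Proposition 4(b), $y=o(1)$ w.h.p. after slow time $\tau_0$. The argument for (22) then gives $E(y-t/T_0)^2=o(1)$ up to $t=T_0/2$. At $t=0.45\,T_0$ the law lies in $\mathcal T$.

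## VI. Construction of the periodic solution

All parameters, including $\theta$, are now fixed. We use a fixed point of a return map, as in Ref. [3]. Conditional averages are not continuous under weak convergence, so we first prove a compactness statement.

**Lemma 5.** *Consider processes satisfying the stochastic equations in (2) with prescribed forces $F^n(t,x,z)$. Suppose that $F_1^n\ge-Cx$, and that $E(\Psi+|F^n|^2)$ is bounded uniformly in $n$ on finite time intervals. Then the path laws are tight. Along a weakly convergent subsequence, $w^n_{t_n}\to w_t$ in total variation whenever $t_n\to t>0$.*

*Proof.* We have $\mathcal L(z^2+s^2)\le C(1+z^2+s^2)$, and the force terms for this function are bounded in $L^1$. Hence the paths remain in bounded sets with high probability, uniformly in $n$. The $L^2$ bound on the forces then gives tightness. A linear comparison as in (11) keeps $x$ away from zero on $[t/2,2t]$ in the same sense.

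On a compact subset of $\{x>0\}$ the noise is nondegenerate. By Girsanov's theorem, removing the forces during a time $r$ costs relative entropy $O(r)$, up to the exit from that subset. Let $P_r$ be the transition kernel without forces. Pinsker's inequality gives

$$
\lim_{r\to0}\limsup_n\|w^n_{t_n}-w^n_{t_n-r}P_r\|_{TV}=0 .
$$

The kernel $P_r$ belongs to a nonexploding elliptic diffusion with smooth coefficients in $\{x>0\}$. It is therefore continuous in total variation with respect to its starting point. Thus $w^n_{t_n-r}P_r$ converges in total variation for each $r$, and the claim follows. ∎

Convergence of joint laws in total variation implies convergence in probability of their conditional laws. With bounded second moments, the conditional averages also converge in probability. The $L^2$ bound on the forces then lets us pass to the limit in the martingale problem. To do so, approximate the limiting force in $L^1(w_t\,dt)$ by bounded continuous functions.

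Now let $[\,\cdot\,]$ denote clipping to $[-R,R]$, and put $\chi(x)=\min(1,Rx)$. Define truncated forces

$$
\begin{aligned}
F_1^R&=D_1\chi(x)\int\chi(x')([x']-[x])\,w(dx'|z),\\
F_2^R&=D_2\chi(x)\int([z']-[z])\,w(dz'|x).
\end{aligned}
$$

They satisfy $|F^R|\le C_R\min(1,x)$, so their ratio to the noise coefficients is bounded. Symmetrizing in the primed and unprimed variables and using separate convexity gives $E(F^R\cdot\nabla\Psi)\le0$. These expectations exist because $|\nabla\Psi|\le C_\varepsilon\Psi$. By (6), the truncated equation preserves $E\Psi\le C_*$.

To solve the truncated equation, compute the forces from the law at time $t-1/n$, and set them to zero for $t\le1/n$. This equation is solved step by step with Girsanov's theorem. Lemma 5 gives a solution as $n\to\infty$.

Uniqueness follows by a relative entropy argument of the kind used in Refs. [13, 14]. Let $\mathcal H_t$ be the relative entropy on $[0,t]$ of two solutions with the same initial law. The difference of their forces, divided by $\chi$, is at most $C_R$ times the total variation distance of their conditional laws. Girsanov's formula, Pinsker's inequality and the chain rule for entropy give $\mathcal H_t\le C_R\int_0^t\mathcal H_{t'}\,dt'$. Hence $\mathcal H_t=0$.

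By uniqueness and Lemma 5, the truncated solution depends weakly continuously on the initial law and on time. As $R\to\infty$, the forces remain bounded in $L^2$. Lemma 5 then gives a solution of (2) for every initial law with $E\Psi\le C_*$.

The set $\mathcal T$ is convex and weakly compact. The functionals $Q$ and $M$ are affine, and they are continuous on $\{E\Psi\le C_*\}$ because $\Psi\ge\cosh z$. Let $w^\circ$ be the point mass at $x=1/b$, $y=0.45$. Then

$$
\Pi(w)=\beta w+(1-\beta)w^\circ,\qquad\beta=\frac{\eta}{\max\{\eta,Q(w)\}},
$$

is a continuous retraction of $\{E\Psi\le C_*\}$ onto $\mathcal T$.

Denote by $w^R(\tau)$ the truncated solution at time $(\tau-0.45)T_0$, started from $w$. On $\mathcal T\times[1.44,1.46]$ consider the map

$$
(w,\tau)\longmapsto\Big(\Pi\big(w^R(\tau)\big),\ \operatorname{clip}_{[1.44,1.46]}\big[\tau+0.45-M\big(w^R(\tau)\big)\big]\Big).
$$

By the Schauder–Tychonoff theorem it has a fixed point. Let $R\to\infty$ along a subsequence. Lemma 5 gives a solution of (2), starting at some $w\in\mathcal T$, and a time $\tau$ that satisfy the same two fixed-point relations.

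The inequalities in (24) exclude $\tau=1.44$ and $\tau=1.46$. Therefore $M(w(\tau))=0.45$, and (24) gives $w(\tau)\in\mathcal T$. The retraction acts trivially, so $w(\tau)=w$. Repeating this segment produces an exactly periodic solution, and its period satisfies (7). The theorem is proved. ∎

## VII. Conclusion

In the range (5), and for small noise intensity, the NSCFPE of the stochastic Brusselator has solutions that alternate between one peak and two peaks for all time. One of them is exactly periodic, and noise carries the deterministic steady state into the alternating regime. Formula (7) gives a quantitative law for the growth of frequency reported in Ref. [2].

Noise sets the level $z_*$ at which probability is transferred to the second peak. The conditional averages permit this transfer and then absorb the mass left behind. Neither step requires a Turing instability.

We have not proved uniqueness of the periodic solution, convergence to it, or the location of the exact boundaries of the regime. The theorem concerns the mean-field equation and makes no claim about the underlying finite-dimensional lattice.
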